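\documentclass{article}
\title{The size of the torsion of almost K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pf}{\noindent{\bf Proof} : \\}

\begin{document}
\maketitle
\begin{abstract}
We study how small the tensor $\nabla J$ can be made on a closed symplectic manifold by changing the compatible metric. We show that it can be confined to a set of arbitrarily small volume while staying uniformly bounded. Its $L^p$ norm therefore has infimum zero, for every symplectic form and every finite $p$. For $p=\infty$ this is false. We prove a Kodaira vanishing theorem whose only hypothesis on the metric is a pointwise bound on $\nabla J$, and deduce that in every dimension $2n\ge 8$ there are closed symplectic manifolds on which $\max|\nabla J|$ is bounded away from zero. On certain manifolds of Gray's class ${\cal AK}_2$, the locally homogeneous metric is optimal up to a factor $2$.
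\end{abstract}
\tableofcontents

\section{Introduction}
A symplectic manifold $(M^{2n},\omega)$ carries many almost complex structures $J$ for which $g=\omega(\cdot,J\cdot)$ is a Riemannian metric. Each of them makes $M$ an almost K\"ahler manifold, which is K\"ahler exactly when $\nabla J=0$. Much of the subject is concerned with conditions forcing this tensor to vanish. Goldberg's conjecture \cite{Go}, that this happens for compact Einstein manifolds, was proved by Sekigawa \cite{Se} for non-negative scalar curvature. It is open otherwise, and we do not settle it here. Another line of work concerns the classes ${\cal AK}_2\subseteq{\cal AK}_3$ defined by Gray's curvature conditions \cite{Gr}. Compact ${\cal AK}_3$-manifolds of dimension $4$ are K\"ahler \cite{AAD}. In higher dimensions there are non-K\"ahler examples \cite{DM}, and Nagy \cite{N1,N2} analysed both classes through the torsion of the canonical Hermitian connection.

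Einstein metrics and ${\cal AK}_3$-metrics have $J$-invariant Ricci tensor. By Blair and Ianus \cite{BI} they are thus critical for the total scalar curvature among metrics compatible with $\omega$. In view of Blair's formula \cite{Bl}
\begin{equation}\label{blair}
\int_M s+\frac14\int_M|\nabla J|^2=\frac{4\pi}{(n-1)!}\,c_1\cdot[\omega]^{n-1},
\end{equation}
they are also critical for the $L^2$ norm of $\nabla J$. This leads to the quantitative form of the integrability problem: how small can $\nabla J$ be on a given symplectic manifold?

L\^e and Wang \cite{LW} observed that the infimum of the $L^2$ norm is zero on the Kodaira--Thurston manifold, which is not K\"ahler. The problem of computing this infimum in general is raised in \cite[section 2]{AD}. Its vanishing when $[\omega]$ is rational is the main statement of Evans \cite{Ev}, whose method is to stretch the neck around a Donaldson hypersurface. Examples of almost complex manifolds with small Nijenhuis tensor are given in \cite{FSW}. We know of no closed symplectic manifold for which a positive lower bound on some $L^p$ norm of $\nabla J$, $p\le\infty$, had been established.

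We show that the answer changes exactly at $p=\infty$. Throughout, $\nabla J$ and its norm are computed with the metric determined by $\omega$ and $J$.

\begin{teo}\label{A}
For each $n\ge2$ there is a constant $C_n$ with the following property. Let $(M^{2n},\omega)$ be a closed symplectic manifold, $J_0$ a compatible almost complex structure and $K>\max|\nabla J_0|$. For every $\varepsilon>0$ there is a compatible $J$ such that $|\nabla J|<C_nK$ on $M$, and whose metric is flat and K\"ahler outside a closed set of volume less than $\varepsilon$.
\end{teo}

The proof is local and uses neither rationality nor Donaldson's theorem.

\begin{coro}\label{cor}
Let $0<p<\infty$.\\
(i) On every closed symplectic manifold, $\inf_J\int_M|\nabla J|^p=0$. In particular, the supremum of the total scalar curvature of compatible metrics is the right hand side of \eqref{blair}.\\
(ii) Let $(M,g,J)$ be almost K\"ahler, not necessarily compact, and let $O$ be a relatively compact open set. If $J$ minimises $\int_O|\nabla J|^p$ among compatible structures equal to $J$ outside a compact subset of $O$, then $J$ is integrable on $O$.
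\end{coro}

For the supremum norm there is a topological obstruction. It is expressed by the polynomial
$$P(t)=\int_M e^{t[\omega]/2\pi-c_1}\,{\rm Td}(M),$$
which depends only on $(M,\omega)$.

\begin{teo}\label{B}
Let $(M^{2n},g,J)$ be a closed almost K\"ahler manifold and $L$ a Hermitian line bundle with a unitary connection of curvature $-it\omega$. If $|\nabla J|^2<16\,t$ everywhere, then $\bar\partial+\bar\partial^*$ is injective on $\bigoplus_{q\ {\rm odd}}\Omega^{n,q}(M,L)$. Consequently $P(t)\ge0$.
\end{teo}

Vanishing theorems for high powers of $L$ are due to Borthwick and Uribe \cite{BU} and to Ma and Marinescu \cite{MM}. Their thresholds depend on the curvature of $g$, whereas here no curvature enters. We use the almost K\"ahler identities in the form given by Cirici and Wilson \cite{CW}; see \cite{HZ} for related index theory in negative curvature.

\begin{teo}\label{C}
(i) For every $n\ge4$ there is a closed symplectic manifold $(M^{2n},\omega)$ with $\inf_J\max|\nabla J|>0$.\\
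(ii) For every even $m\ge4$ there is a closed, locally homogeneous, non-K\"ahler ${\cal AK}_2$-manifold $(M^{2m+2},g_0,J_0)$ such that every $J$ compatible with its symplectic form satisfies
$$\max|\nabla J|^2\ \ge\ \frac{m-2}{2m}\,|\nabla J_0|^2 .$$
\end{teo}

Thus these metrics of Gray's class minimise no integral norm of $\nabla J$, yet they minimise its supremum norm up to a factor $2$. We do not know whether (i) holds in dimensions $4$ and $6$.

Section 2 fixes the notation. In section 3 we compute the effect on the torsion of a rapidly oscillating change of the symplectic form, and prove theorem \ref{A} by iterating it. Section 4 contains the proof of theorem \ref{B}. In section 5 we apply it to torus bundles over surfaces and obtain theorem \ref{C}.

\section{Preliminaries}
Let $(M^{2n},g,J)$ be almost K\"ahler. The first canonical Hermitian connection is $\overline\nabla=\nabla+\eta$, where $\eta_X=\frac12(\nabla_XJ)J$. It is the only Hermitian connection whose torsion $T$ has no $(1,1)$-part. Since $d\omega=0$ we have $\langle T_XY,Z\rangle=-\langle\eta_ZX,Y\rangle$ (see \cite[section 2]{N1}).

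Let $e_1,\dots,e_n$ be a unitary frame of $T^{1,0}M$ with dual coframe $\theta^i$, so that $\omega=i\sum\theta^j\wedge\bar\theta^j$. The torsion is determined by
$$T(\bar e_j,\bar e_k)=\sum_iN_{ijk}e_i,\qquad N_{ijk}=d\theta^i(\bar e_j,\bar e_k).$$
The $N_{ijk}$ are the components of a trilinear form $N$ on $T^{0,1}M$, which is the Nijenhuis tensor up to a constant. They satisfy
\begin{equation}\label{cyc}
N_{ijk}=-N_{ikj},\qquad N_{ijk}+N_{jki}+N_{kij}=0,
\end{equation}
the second relation being the $(0,3)$-part of $d\omega=0$. We put $|N|^2=\sum_i\sum_{j<k}|N_{ijk}|^2$. With the usual tensor norms on $\nabla J$ and $T$,
\begin{equation}\label{norm}
|\nabla J|^2=4|T|^2=16|N|^2 .
\end{equation}

Two standard facts will be used. First, polar decomposition assigns to a non-degenerate $2$-form $\omega'$ and a metric $g'$ an $\omega'$-compatible structure $J(\omega',g')$. It is a smooth pointwise function of its arguments, and $J(\omega,g)=J$. The second is Moser's argument \cite{Mo}.

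\begin{lema}\label{moser}
Let $(\omega,J)$ and $(\omega',J')$ be almost K\"ahler structures with $\omega'=\omega+d\lambda$, where $\lambda$ and $J'-J$ have compact support in an open set $U$. Suppose that $\omega'(X,JX)>0$ for all $X\ne0$. Then $\psi^*\omega'=\omega$ for some diffeomorphism $\psi$ with compact support in $U$.
\end{lema}
\pf
The forms $\omega_s=\omega+s\,d\lambda$, $0\le s\le1$, tame $J$, so they are symplectic. Take the time one flow of the vector fields defined by $\omega_s(X_s,\cdot)=-\lambda$. $\blacksquare$

\medskip
In this situation $\psi^*J'$ is compatible with $\omega$ and equals $J$ outside a compact subset of $U$. Moreover $\psi$ is an isomorphism from $(U,\omega,\psi^*J')$ to $(U,\omega',J')$. It is therefore enough to estimate volumes and norms for $(\omega',J')$.

\section{Concentrating the torsion}
Given a unitary frame, we split $|N|^2=Q_2+Q_1+Q_0$ according to the number of indices equal to $1$. With $i,j,k$ running over $2,\dots,n$,
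$$Q_2=\sum_k|N_{11k}|^2,\quad Q_1=\sum_{j<k}|N_{1jk}|^2+\sum_{j,k}|N_{j1k}|^2,\quad Q_0=\sum_i\sum_{j<k}|N_{ijk}|^2 .$$
We will move $Q_2$ into thin layers, at little cost to the other two terms. The almost K\"ahler condition guarantees that $Q_2$ is a definite fraction of the total in some frame.

\begin{lema}\label{alg}
There is $c=c(n)\in(0,\frac12)$ such that, for every $N\ne0$ satisfying \eqref{cyc}, some unitary frame has $Q_2>2c|N|^2$.
\end{lema}
\pf
If $Q_2=0$ in every frame, then $N(X,X,Y)=0$ for all $X,Y$. Hence $N$ is totally skew-symmetric, and \eqref{cyc} gives $N=0$. The maximum of $Q_2$ over all frames is thus a positive continuous function on the compact sphere $|N|=1$. $\blacksquare$

\medskip
The next construction uses fast oscillations in one variable, as in convex integration \cite{Gro}. Let $U$ be an open set with a function $\xi$ and a unitary coframe such that
$$d\xi=r(\theta^1+\bar\theta^1),\qquad r>0.$$
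Let $a(x,\tau)>0$ and $w(x,\tau)$ be smooth real functions on $U\times\mathbb R$ which are $1$-periodic in $\tau$ with mean value $1$. Assume that both equal $1$ for $x$ outside a compact subset of $U$.

\begin{pro}\label{osc}
For small $h>0$ there are almost K\"ahler structures $(\omega_h,J_h)$, satisfying the hypotheses of lemma \ref{moser}, such that uniformly on $U$
$$\omega_h^n=(a+O(h))\,\omega^n,\qquad |N_h|^2=w^2Q_2+aQ_1+Q_0+O(h).$$
Here $a$ and $w$ are evaluated at $(x,\xi(x)/h)$, and $|N_h|$ is computed with the metric of $(\omega_h,J_h)$.
\end{pro}
\pf
The functions $A=\int_0^\tau(a-1)$ and $W=\int_0^\tau(w-1)$ are periodic in $\tau$ and compactly supported in $x$. Put $a_1=a$ and $a_j=1$ for $j\ge2$. Consider the real $1$-form
$$\lambda(x,\tau)=\frac{iA}{2r}(\bar\theta^1-\theta^1),$$
and let $\beta(x,\tau)$ be its exterior derivative at fixed $\tau$. We define
$$\omega_h=\omega+d\big(h\lambda(x,\xi/h)\big)=i\sum_ja_j\,\theta^j\wedge\bar\theta^j+h\beta .$$
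For small $h$ this form tames $J$ and has the stated volume form. The form $\theta^1+\bar\theta^1=d\xi/r$ and its exterior derivative vanish on the span of $\bar e_2,\dots,\bar e_n$. Therefore
\begin{equation}\label{beta}
\beta(\bar e_j,\bar e_k)=-\frac{iA}{r}N_{1jk}\qquad(j,k\ge2).
\end{equation}

We look for $J_h$ with $(1,0)$-forms and $(0,1)$-vectors
$$\varphi^i=\theta^i+h\sum_ju_{ij}\bar\theta^j,\qquad v_j=\bar e_j-h\sum_iu_{ij}e_i,$$
where $u=u(x,\tau,h)$ is evaluated at $\tau=\xi/h$. Prescribe the upper triangular part of $u$ by
$$u_{11}=0,\qquad u_{1k}=\frac Wr N_{11k},\qquad u_{jk}=\frac Ar N_{j1k}\qquad(2\le j\le k).$$
The form $\omega_h$ is $J_h$-invariant if and only if $h^{-1}\omega_h(v_j,v_k)=0$ for all $j<k$. These equations are polynomial in $(h,u)$, with coefficients smooth in $(x,\tau)$ and periodic in $\tau$. At $h=0$ they read
\begin{equation}\label{lin}
\beta(\bar e_j,\bar e_k)+i(a_ju_{jk}-a_ku_{kj})=0 .
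\end{equation}
By the implicit function theorem they determine the entries $u_{kj}$, $j<k$, for small $h$, as smooth functions of $(x,\tau,h)$ periodic in $\tau$. For $x$ outside the supports of $A$ and $W$ the solution is $u=0$. As $J_h=J+O(h)$, the form $\omega_h$ is also positive for $J_h$. Thus $(\omega_h,J_h)$ is almost K\"ahler.

By \eqref{beta}, \eqref{lin} and \eqref{cyc}, at $h=0$ we have
$$u_{kj}=\frac Ar(N_{j1k}-N_{1jk})=\frac ArN_{k1j}\qquad(2\le j<k).$$
So $u_{jk}=\frac ArN_{j1k}$ holds at $h=0$ for all $j,k\ge2$. Now
$$d\varphi^i=d\theta^i+\sum_j\partial_\tau u_{ij}\,d\xi\wedge\bar\theta^j+O(h).$$
For $j,k\ge2$ and any $i$ we obtain, up to $O(h)$,
$$d\varphi^1(v_1,v_k)=wN_{11k},\qquad d\varphi^j(v_1,v_k)=aN_{j1k},\qquad d\varphi^i(v_j,v_k)=N_{ijk}.$$
Again up to $O(h)$, the frames $\varphi^i$ and $v_j$ are orthogonal for the new metric, with $|\varphi^i|^2=1/a_i$ and $|v_j|^2=a_j$. Since $N_h$ is a tensor,
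$$|N_h|^2=\sum_i\sum_{j<k}\frac{a_i}{a_ja_k}\,|d\varphi^i(v_j,v_k)|^2+O(h),$$
which is the stated formula. $\blacksquare$

\medskip
The point of this formula is that the coefficient of $Q_2$ does not involve $a$. The volume of the support of $w$ can therefore be made small at no cost. Put $q=\sqrt{1-c}<1$.

\begin{pro}\label{step}
Let $O$ be a relatively compact open set on which $|N|<K$, and let $\varepsilon>0$. There is an $\omega$-compatible $J'$, equal to $J$ outside a compact subset of $O$, such that $|N'|<3K/c$ on $O$ and
$$\vol\{x\in O:|N'|\ge qK\}<\varepsilon .$$
\end{pro}
\pf
Let $x\in O$ with $N(x)\ne0$. Choose a frame at $x$ by lemma \ref{alg}, and a function $\xi$ with $d\xi_x=\theta^1+\bar\theta^1$. Near $x$, complete $\theta^1=\partial\xi/|\partial\xi|$ to a unitary coframe. The inequality $Q_2>2c|N|^2$ persists in a neighbourhood of $x$. By Vitali's theorem there are finitely many balls, with disjoint closures lying in $O$ and each in such a neighbourhood, which cover $O\cap\{N\ne0\}$ up to volume $\varepsilon/2$. We work in one of these balls $U$.

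Let $I=[0,c/2]+\mathbb Z$ and let $\delta>0$ be small. Choose smooth $1$-periodic functions $a_0,w_0$ of mean value $1$ such that
$$0<a_0\le\frac1{1-c},\quad a_0=\delta\ \mbox{ on }I,\qquad 0\le w_0\le\frac3c,\quad w_0=0\ \mbox{ outside }I.$$
Such an $a_0$ exists because $(1-c/2)/(1-c)>1$. Take a cut-off function $0\le\chi\le1$ with compact support in $U$, and apply proposition \ref{osc} with
$$a=1+\chi(a_0-1),\qquad w=1+\chi(w_0-1).$$
For small $h$ we have on all of $U$
$$|N_h|^2\le(3/c)^2\max_{\overline U}|N|^2+O(h)<(3K/c)^2.$$
At points where $\chi=1$ and $\xi/h\notin I$ the function $w$ vanishes, so that
$$|N_h|^2\le\frac{Q_1+Q_0}{1-c}+O(h)\le\frac{1-2c}{1-c}K^2+O(h)<q^2K^2 .$$
The remaining points of $U$ form a set whose volume for $\omega_h$ is at most
$$2\vol(U\cap\{\chi\ne1\})+\delta\vol(U)+O(h).$$
This is as small as we like if we choose first $\chi$ and $\delta$, and then $h$. We do this in each ball and apply lemma \ref{moser}. $\blacksquare$

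\medskip
Once the torsion is very small, it can be removed on most of the volume by a plain cut-off.

\begin{lema}\label{flat}
For every $\sigma\in(0,1)$ there is a constant $C=C(n,\sigma)$ with the following property. If $|N|<K$ on a relatively compact open set $O$, there is an $\omega$-compatible $J'$, equal to $J$ outside a compact subset of $O$, with $|N'|<CK$ on $O$, which is flat and K\"ahler on an open subset of $O$ of volume at least $(1-\sigma)\vol(O)$.
\end{lema}
\pf
Take normal coordinates $y$ on a ball of radius $\rho$ about $x\in O$. Let $g_x,\omega_x$ be the constant tensors given by the values of $g,\omega$ at $x$. At the centre, $\partial g=0$ and $\partial\omega=\nabla\omega$. For small $\rho$, the first derivatives of $g$ and $\omega$ on the ball are therefore bounded by $C'K$, with $C'$ depending only on $n$. After increasing $C'$ and decreasing $\rho$, the radial primitive $\lambda$ of $\omega-\omega_x$ satisfies $|\partial^j\lambda|\le C'K\rho^{2-j}$ for $j=0,1,2$.

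Fix a cut-off function $\chi$ on the unit ball, equal to $1$ on a concentric ball of relative volume $1-\sigma/3$. Put
$$\omega'=\omega-d\big(\chi(y/\rho)\lambda\big),\qquad g'=g+\chi(y/\rho)(g_x-g),\qquad J'=J(\omega',g').$$
The tensors $\omega',g'$ differ from $\omega_x,g_x$ by $O(\rho)$, and their first derivatives are bounded by $K$ times a constant depending on $n$ and $\chi$. A bound of the same kind follows for $\partial J'$, hence for $N'$. On the smaller ball $(\omega',J')$ has constant coefficients. For small $\rho$, that ball carries at least the fraction $1-\sigma/2$ of the volume. It remains to cover $O$, up to the fraction $\sigma/2$ of its volume, by finitely many disjoint such balls, and to apply lemma \ref{moser}. $\blacksquare$

\medskip
\noindent{\bf Proof of theorem \ref{A}} : \\
We prove the statement for any relatively compact open set $O_0$ in an almost K\"ahler manifold, with $J=J_0$ outside a compact subset of $O_0$. The theorem is the case $O_0=M$. By \eqref{norm} we may work with $N$, so assume $|N_0|<K$ on $O_0$.

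Choose $\sigma$ with $\sigma\vol(O_0)<\varepsilon/2$, and then $k$ with $C(n,\sigma)q^k\le1$. Suppose that $|N_j|<q^jK$ on an open set $O_j$. Proposition \ref{step}, applied on $O_j$, gives a structure $J_{j+1}$ such that
$$O_{j+1}=\{x\in O_j:|N_{j+1}|<q^{j+1}K\}$$
satisfies $\vol(O_j\setminus O_{j+1})<\varepsilon/2k$. This step changes nothing outside $O_j$, and inside $O_j$ it gives $|N_{j+1}|<3q^jK/c$. Hence $|N_k|<3K/c$ on $O_0$, while $|N_k|<q^kK$ on $O_k$ and $\vol(O_0\setminus O_k)<\varepsilon/2$. Lemma \ref{flat}, applied on $O_k$, now yields the required $J$, with $C_n=3/c$. $\blacksquare$

\medskip
The structures just obtained satisfy $\int_{O_0}|\nabla J|^p\le(C_nK)^p\varepsilon$, with $K$ independent of $\varepsilon$. Together with \eqref{blair}, this proves both parts of corollary \ref{cor}.

\section{A vanishing theorem}
Let $M$ be closed and let $L$ have curvature $-it\omega$. On $L$-valued forms, the exterior covariant derivative splits as
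$$d_L=\mu+\partial+\bar\partial+\bar\mu,$$
with components of bidegrees $(2,-1)$, $(1,0)$, $(0,1)$ and $(-1,2)$. Let $\Lambda$ be the adjoint of $\omega\wedge\cdot$. The almost K\"ahler identities \cite{CW} are
\begin{equation}\label{KI}
[\Lambda,\partial]=i\bar\partial^*,\quad[\Lambda,\bar\partial]=-i\partial^*,\quad[\Lambda,\mu]=-i\bar\mu^*,\quad[\Lambda,\bar\mu]=i\mu^* .
\end{equation}
They remain valid with coefficients in $L$. Indeed they are of first order, and near any point $L$ has a unit section whose covariant derivative vanishes at that point.

We use graded commutators and write $\Delta_\partial=[\partial,\partial^*]$, and so on. The components of bidegrees $(1,1)$ and $(0,2)$ of the equation $d_L^2=-it\,\omega\wedge\cdot$ are
\begin{equation}\label{d2}
[\partial,\bar\partial]+[\mu,\bar\mu]=-it\,\omega\wedge\cdot,\qquad \bar\partial^2+\partial\bar\mu+\bar\mu\partial=0 .
\end{equation}
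Although $\bar\partial^2\ne0$, on forms of type $(n,q)$ its contribution completes a square.

\begin{pro}\label{BK}
Let $f=\sum_qf_q$ with $f_q\in\Omega^{n,q}(M,L)$. Then, in $L^2$ norms,
$$\|(\bar\partial+\bar\partial^*)f\|^2=\|\partial^*f-\bar\mu f\|^2+t\sum_qq\|f_q\|^2-\|\mu^*f\|^2 .$$
Moreover $|\mu^*f|^2\le|N|^2|f|^2$ at every point.
\end{pro}
\pf
Commute the first equation of \eqref{d2} with $\Lambda$. By \eqref{KI} and the Jacobi identity,
$$[\Lambda,[\partial,\bar\partial]]=i\Delta_{\bar\partial}-i\Delta_\partial,\qquad[\Lambda,[\mu,\bar\mu]]=i\Delta_\mu-i\Delta_{\bar\mu}.$$
On forms of type $(p,q)$ we have $[\Lambda,\omega\wedge\cdot]=n-p-q$, and hence
$$\Delta_{\bar\partial}+\Delta_\mu=\Delta_\partial+\Delta_{\bar\mu}+t(p+q-n).$$
For $p=n$ the operators $\partial$, $\mu$ and $\bar\mu^*$ vanish, since they raise $p$. Applying the last identity to each $f_q$ and summing gives
$$\|\bar\partial f\|^2+\|\bar\partial^*f\|^2=\|\partial^*f\|^2+\|\bar\mu f\|^2+t\sum_qq\|f_q\|^2-\|\mu^*f\|^2 .$$
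By the second equation of \eqref{d2} we have $\bar\partial^2f=-\partial\bar\mu f$, so that
$$2\,{\rm Re}\langle\bar\partial f,\bar\partial^*f\rangle=-2\,{\rm Re}\langle\bar\mu f,\partial^*f\rangle .$$
The sum of the last two equations is the first assertion.

The operator $\mu$ is the algebraic derivation with $\mu\theta^i=0$ and $\mu\bar\theta^i=\sum_{j<k}\overline{N_{ijk}}\,\theta^j\wedge\theta^k$. Therefore
$$\mu^*f=\sum_{j<k}\Big(\sum_iN_{ijk}\bar\theta^i\Big)\wedge\iota_{e_k}\iota_{e_j}f .$$
As $f$ is divisible by $\theta^1\wedge\dots\wedge\theta^n$, the terms with different pairs $(j,k)$ are orthogonal, and $|\iota_{e_k}\iota_{e_j}f|=|f|$. The second assertion follows. $\blacksquare$

\medskip
\noindent{\bf Proof of theorem \ref{B}} : \\
If $f$ has only components with $q$ odd, proposition \ref{BK} gives
$$\|(\bar\partial+\bar\partial^*)f\|^2\ge\int_M(t-|N|^2)|f|^2 .$$
By \eqref{norm} we have $|N|^2<t$, and injectivity follows. Thus the operator $\bar\partial+\bar\partial^*$ from even to odd $q$ has trivial cokernel, and its index is non-negative. It has the symbol of the Dolbeault--Dirac operator twisted by $\Lambda^{n,0}M\otimes L$. By the Atiyah--Singer theorem \cite{AS} its index is $P(t)$. $\blacksquare$

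\section{Torus bundles over surfaces}
Let $\Sigma$ be a closed oriented surface of genus $\gamma\ge2$, with an area form $\omega_\Sigma$ of total area $B$. Suppose that $\pi_1\Sigma$ acts linearly on $\mathbb R^{2m}$, preserving a lattice and a linear symplectic form $\omega_F$. We obtain a flat symplectic vector bundle $V$ over $\Sigma$ and, dividing by the lattice, a torus bundle $M\to\Sigma$. The form $\omega_F$ descends to a closed form on $M$, and
$$\omega=\omega_F+\omega_\Sigma$$
is symplectic. Let $D=c_1(V)[\Sigma]$. Reversing the orientation of $\Sigma$ changes the sign of $D$.

\begin{pro}\label{lower}
Every $J$ compatible with $\omega$ satisfies
$$\max|\nabla J|^2\ge\frac{16\pi(D-2\gamma+2)}{B}.$$
\end{pro}
\pf
As a symplectic vector bundle, $TM$ is the pull-back of $T\Sigma\oplus V$. Hence $e^{-c_1}{\rm Td}(M)=1-c_1/2$, where $c_1$ is pulled back from a class of degree $2-2\gamma+D$. If $v$ is the volume of a fibre, then $\omega_F^{m+1}=0$ gives
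$$P(t)=v\Big(\frac t{2\pi}\Big)^m\Big(\frac{tB}{2\pi}+\gamma-1-\frac D2\Big).$$
This is negative for $0<t<t_0=\pi(D-2\gamma+2)/B$.

Suppose that $\max|\nabla J|^2<16t_0$. This strict inequality survives a small change of $\omega_F$ among invariant forms and a small rescaling of $\omega_\Sigma$, if we replace $J$ by $J(\omega',g)$. In a basis of the lattice, the invariant forms are defined by rational linear equations. So we may assume that $B$ is rational and that $\omega_F$ is rational on the lattice.

The class $[\omega_F]\in H^2(M,\mathbb R)$ is then rational. To see this, consider multiplication by $2$ in the fibres. By the Leray spectral sequence, its eigenvalues on the kernel of the restriction of $H^2(M,\mathbb Q)$ to a fibre lie in $\{1,2\}$. Restriction is therefore injective on the eigenspace for the eigenvalue $4$. The class $[\omega_F]$ lies in the real span of this eigenspace and has rational restriction.

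Choose $t\in2\pi\mathbb Q$ with $\max|\nabla J|^2<16t<16t_0$. Pull $M$ back to a $k$-fold cover of $\Sigma$, and compose with multiplication by $k$ in the fibres. This gives a finite covering $M'\to M$ which multiplies $\omega_F$ by $k^2$ and $B$ by $k$. If $k$ is sufficiently divisible, the pull-back of $t[\omega]/2\pi$ is integral, so $M'$ carries a line bundle of curvature $-it\omega$. The polynomial of $M'$ is a positive multiple of $P$. Theorem \ref{B}, applied to the lift of $J$, gives $P(t)\ge0$, a contradiction. $\blacksquare$

\medskip
To compute degrees we use the following classical observation. The complex structures on $\mathbb R^2$ compatible with its area form make up a hyperbolic plane $\mathbb H$, whose boundary is the set of real lines in $\mathbb R^2$. Let $\Gamma\subset SL_2(\mathbb R)$ be discrete and torsion free, and let $V_1$ be the associated flat $\mathbb R^2$-bundle over $\Gamma\backslash\mathbb H$, viewed as a complex line bundle. The circle bundle of $V_1^{\otimes2}$ is the bundle of real lines in $V_1$. Geodesic rays identify it, up to orientation, with the unit tangent bundle.

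\medskip
\noindent{\bf Proof of theorem \ref{C}} : \\
(i) Let $m=n-1\ge3$. The matrices
$$X=\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad Y=\begin{pmatrix}1&-1\\-1&2\end{pmatrix},\qquad\mbox{with}\quad XYX^{-1}Y^{-1}=-\begin{pmatrix}1&0\\6&1\end{pmatrix},$$
freely generate the fundamental group of the modular once-punctured torus. Let $S$ be this torus, truncated along a horocycle. Let $X$ and $Y$ act on $\mathbb Z/4k\mathbb Z$ by $x\mapsto x+1$ and $x\mapsto-x$. Their commutator has two orbits, each of length $2k$. The corresponding cover $S'$ of $S$ has Euler characteristic $-4k$, two boundary circles and genus $2k$.

Consider the flat bundle $V_1^{\oplus m}$ over $S'$. For a symmetric integral matrix $Z$ and for $G\in GL_m(\mathbb Z)$, define elements of $Sp(2m,\mathbb Z)$ by
$$U(Z)=\begin{pmatrix}1&Z\\0&1\end{pmatrix},\qquad R(G)=\begin{pmatrix}G&0\\0&(G^T)^{-1}\end{pmatrix}.$$
Each boundary holonomy is conjugate, by an element of $SL_2(\mathbb Z)$, to $U(\pm12k\cdot1)$. The commutator of $R(G)$ and $U(Z)$ is $U(GZG^T-Z)$. For $G=1+E_{ij}$ and $Z=\pm6k(E_{ij}+E_{ji})$, $i\ne j$, it equals $U(\pm12kE_{ii})$. Thus each boundary holonomy is a product of $m$ commutators of integral symplectic matrices which preserve the Lagrangian subspace $\ell^{\oplus m}$. Here $\ell\subset\mathbb R^2$ is the line fixed by that holonomy.

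We can therefore cap each boundary circle with a surface of genus $m$, and extend the flat bundle together with its lattice. The result is a bundle $V$ over a closed surface of genus $\gamma=2k+2m$.

Over the caps, the flat Lagrangian subbundle trivialises $(\det V)^{\otimes2}$. Hence $2D$ is $m$ times the degree of $V_1^{\otimes2}$ over $S'$ relative to the lines $\ell$ along the boundary. These lines correspond to the unit vectors pointing towards the cusps, which are normal to the boundary. By the Poincar\'e--Hopf theorem the relative degree is $\pm4k$. So $D=2mk$ for one of the two orientations, and then
$$D-2\gamma+2=2(m-2)k-4m+2 .$$
This is positive for $k\ge6$, and proposition \ref{lower} applies.

\medskip
(ii) Take an order in an indefinite quaternion division algebra over $\mathbb Q$, and a torsion free subgroup $\Gamma$ of finite index in its group of units of norm one. Then $\Gamma\subset SL_2(\mathbb R)$ and $\Sigma=\Gamma\backslash\mathbb H$ is compact \cite[chapter 5]{Ka}. The order is a lattice in $M_2(\mathbb R)=\mathbb R^2\oplus\mathbb R^2$, invariant under left multiplication by $\Gamma$. For even $m$ we thus get a torus bundle $M$ with $V=V_1^{\oplus m}$ and $|D|=m(\gamma-1)$.

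Let $z\in\mathbb H$, ${\rm Im}\,z>0$, stand for the complex structure on $\mathbb R^2$ with $(1,0)$-form $dx+z\,dy$. Define $(g_0,J_0)$ on $\mathbb H\times\mathbb R^{2m}$ by the unitary coframe
$$\theta^0=\frac{d\bar z}{\sqrt2\,{\rm Im}\,z},\qquad\theta^j=\frac{dx_j+z\,dy_j}{\sqrt{2\,{\rm Im}\,z}}\qquad(1\le j\le m).$$
This structure is invariant under $SL_2(\mathbb R)\ltimes\mathbb R^{2m}$, so it descends to $M$. Its K\"ahler form is $\omega_F+\omega_\Sigma$, where $\omega_\Sigma$ is a hyperbolic area form. In particular $B=4\pi(\gamma-1)$.

Replacing $d\bar z$ by $dz$ reverses the orientation of $\Sigma$. It gives the K\"ahler structure of a Kuga fibre variety, with holomorphic coordinates $z$ and $x_j+zy_j$. For that orientation, proposition \ref{lower} shows that the degree is at most $2\gamma-2$, so it is $-m(\gamma-1)$. For our orientation we thus have $D=m(\gamma-1)$, and proposition \ref{lower} gives
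$$\max|\nabla J|^2\ge4(m-2)$$
for every compatible $J$.

Finally, with $\alpha=d({\rm Re}\,z)/{\rm Im}\,z$ we compute
$$d\theta^0=i\alpha\wedge\theta^0,\qquad d\theta^j=-\frac i2\,\alpha\wedge\theta^j+\frac i{\sqrt2}\,\bar\theta^0\wedge\bar\theta^j .$$
Hence $|N|^2=m/2$, that is $|\nabla J_0|^2=8m$, and the stated inequality follows. These are also the structure equations of $\overline\nabla$. They show that $\theta^j\otimes\theta^0\wedge\theta^j$ is parallel. So the torsion is parallel, and $(g_0,J_0)$ belongs to ${\cal AK}_2$ by \cite[proposition 3.1]{N2}. $\blacksquare$

\begin{rema}
In the last example $P(t)<0$ for $0<t<(m-2)/4$, while $|\nabla J_0|^2=8m$. Letting $m\to\infty$ shows that the number $16$ in theorem \ref{B} cannot be replaced by a constant larger than $32$ independent of the dimension.
\end{rema}

\end{document}
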